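\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\V{\mathbb{V}}
\def\kk{\Bbbk}
\def\C{\mathcal{C}}
\def\iC{{}_i\mathcal{C}}
\def\ie{{}_ie}
\def\T{\mathcal{T}}
\def\one{\mathbf{1}}
\def\be{\mathbf{e}}
\def\se{\mathsf{e}}
\def\sff{\mathsf{f}}
\def\sx{\mathsf{x}}
\def\st{\mathsf{t}}
\def\la{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NH}{NH}

\title[Monoidal reflection functors]{Monoidal Reflection Functors for Quiver Hecke Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

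\begin{abstract}
Reflection functors for KLR algebras are known to be monoidal equivalences in symmetrisable type over a field. We construct reflection functors for quiver Hecke superalgebras, at both even and odd vertices, and prove that they are monoidal equivalences. The ground ring is an arbitrary commutative ring, and the Cartan matrix need not be symmetrisable.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak g$ be a symmetrisable Kac--Moody algebra. The kernel of the $i$th skew derivation of $U_q(\mathfrak g)^+$ is a subalgebra, which Lusztig's automorphism $T_i$ identifies with its mirror image \cite[Proposition 38.1.6]{lusztig}. Clark and Hill \cite{ch} have constructed the corresponding automorphisms for quantum covering groups, where simple roots are allowed to be odd.

Half of a quantum group is categorified by KLR algebras \cite{kl}. Half of a covering group is categorified by the quiver Hecke superalgebras of Kang, Kashiwara and Tsuchioka \cite{kkt,hw}, which are the KLR algebras when all vertices are even. The two subalgebras correspond to monoidal categories $\C_i$ and $\iC$. These consist of the modules in which no word ends, respectively begins, with $i$. A reflection functor is an equivalence between them which plays the role of $T_i$.

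For KLR algebras of type ADE, such functors were found by Kato \cite{kato}, and in positive characteristic by McNamara \cite{geometric}. Monoidality in characteristic zero was proved by McNamara \cite{monoidal} in type ADE and by Kato \cite{kato2} in symmetric type; see also \cite{braid}. The strongest results so far are due to Kashiwara, Kim, Oh and Park \cite{kkop} and to Murata \cite{murata}. They construct monoidal equivalences for the graded KLR algebras of any symmetrisable type over any field.

We construct a monoidal equivalence
\[
 \T_i\colon \C_i\longrightarrow\iC
\]
for quiver Hecke superalgebras over an arbitrary commutative ring (Theorem \ref{main}). The vertex $i$ may be even or odd. The only hypothesis is that, for this one vertex, the defining polynomials $Q_{ij}(u,v)$ have invertible leading coefficient in $u$. As far as we know, no reflection functors were previously available in the presence of odd vertices. For ordinary KLR algebras, the theorem extends the monoidal equivalences of \cite{kkop,murata} to integral forms, inhomogeneous parameters and non-symmetrisable Cartan matrices.

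The plan of obtaining $\T_i$ from an action on the target category is taken from \cite{murata}, but we use none of the results of that paper or of \cite{kkop}. Only the quiver Hecke superalgebra is made to act. One of its crossings acts injectively, and this reduces all of the relations to a few which follow from the Mackey filtration. We obtain the equivalence by proving faithfulness in an extremal weight and then comparing ranks over a central subalgebra. The same comparison gives monoidality.

We do not treat the braid relations, which are proved for graded KLR algebras in \cite{murata}. Nor do we compare $\T_i$ with the geometric functors.

\section{Definitions}

Let $\kk$ be a commutative ring. Algebras and modules are $\Z/2$-graded, with $\kk$ even, and $\Pi$ denotes the parity shift. We use the Koszul sign rule for homomorphisms, tensor products and natural transformations, as in \cite{be}. For example a homogeneous homomorphism satisfies $\phi(zv)=(-1)^{|\phi||z|}z\phi(v)$. Exact sequences may contain odd maps.

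Let $I$ be a finite set with a parity function $j\mapsto|j|\in\{0,1\}$, extended additively modulo $2$ to $\Z I$. Choose polynomials $Q_{jk}(u,v)\in\kk[u^{1+|j|},v^{1+|k|}]$ with $Q_{jj}=0$ and $Q_{jk}(u,v)=Q_{kj}(v,u)$. Fix $i\in I$ and put $J=I\setminus\{i\}$. We assume that for each $j\in J$,
\begin{equation}\label{monic}
 Q_{ij}(u,v)=t_ju^{a_j}+(\text{terms of lower degree in }u),\qquad t_j\in\kk^\times.
\end{equation}
If $i$ is odd then each $a_j$ is even. The usual parameters attached to a generalised Cartan matrix satisfy \eqref{monic} at every vertex, with $a_j=-a_{ij}$. Define an additive map $\la\colon\Z I\to\Z$ by $\la(j)=a_j$ and $\la(i)=-2$, and set $s_i\beta=\beta+\la(\beta)i$.

Let $\beta\in\N I$ have height $m$. The algebra $R(\beta)$ is generated by dots $x_1,\dots,x_m$, crossings $\tau_1,\dots,\tau_{m-1}$, and even orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu$ of weight $\beta$. The element $x_re(\nu)=e(\nu)x_r$ has parity $|\nu_r|$. The element $\tau_re(\nu)=e(s_r\nu)\tau_r$ has parity $|\nu_r||\nu_{r+1}|$. Generators on disjoint sets of strands supercommute. Define the even element $\xi_r$ by $\xi_re(\nu)=x_r^{1+|\nu_r|}e(\nu)$. The remaining relations hold after right multiplication by $e(\nu)$, where $(j,k,l)=(\nu_r,\nu_{r+1},\nu_{r+2})$:
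\begin{gather}
 \tau_rx_{r+1}-(-1)^{|j||k|}x_r\tau_r=x_{r+1}\tau_r-(-1)^{|j||k|}\tau_rx_r=\delta_{jk},\label{slide}\\
 \tau_r^2=Q_{jk}(x_r,x_{r+1}),\label{quad}
\end{gather}
\begin{multline}\label{cubic}
 \tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r\\
 =\delta_{jl}\bigl((-1)^{|k|}(x_{r+2}-x_r)\bigr)^{|j|}\,
 \frac{Q_{jk}(x_{r+2},x_{r+1})-Q_{jk}(x_r,x_{r+1})}{\xi_{r+2}-\xi_r}.
\end{multline}
We omit $\beta$ from the notation when it is clear. We need two standard facts about these algebras.

\begin{theorem}\cite[Corollary 3.15]{kkt}\label{pbw}
Choose a reduced expression for each $w\in S_m$, and let $\tau_w$ be the corresponding product of crossings. The elements $\tau_wx_1^{b_1}\cdots x_m^{b_m}e(\nu)$ form a $\kk$-basis of $R(\beta)$.
\end{theorem}

No condition on $\kk$ is needed here. These elements always span, so the statement over fields of characteristic zero implies it over polynomial rings over $\Z$, and hence over every ring by specialisation.

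\begin{theorem}\cite[\S2.2]{kl}, \cite[\S2]{ekl}\label{nilhecke}
The algebra $\NH_n=R(ni)$ contains a complete system of $n!\times n!$ homogeneous matrix units. For one of the diagonal units $\epsilon_n$ there is an even isomorphism of right modules $\epsilon_n\NH_n\cong\NH_n/\sum_r\tau_r\NH_n$.
\end{theorem}

This restates the fact that the even or odd nilHecke ring is the endomorphism ring of its polynomial representation, which is free of rank $n!$ over the even or odd symmetric polynomials.

The algebra $R(\beta)$ has an anti-involution, in the ordinary sense without signs, which fixes the generators. It also has a \emph{mirror} automorphism, which reverses the order of the strands and negates each crossing of two equal even labels.

The induction product is
\[
 X\circ Y=R(\beta+\beta')e_{\beta\beta'}\otimes_{R(\beta)\otimes R(\beta')}(X\otimes_\kk Y),
\]
where $e_{\beta\beta'}$ is the identity of $R(\beta)\otimes R(\beta')$. Its unit is $\one=R(0)=\kk$. By Theorem \ref{pbw}, $X\circ Y$ is the direct sum of the $\kk$-modules $\tau_w(X\otimes Y)$ over all shuffles $w$.

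Let $\ie$ and $e_i$ be the sums of the $e(\nu)$ over the words which begin, respectively end, with $i$. Put
\[
 A(\beta)=R(\beta)/\langle\ie\rangle,\qquad A'(\beta)=R(\beta)/\langle e_i\rangle,
\]
and let both be zero if $\beta\notin\N I$. Their module categories are $\iC(\beta)$ and $\C_i(\beta)$. The sums $\iC$ and $\C_i$ of these over all $\beta$ are closed under $\circ$, and the mirror interchanges them. We write $P_\nu=Ae(\nu)$ and $P'_\nu=A'e(\nu)$.

From now until Theorem \ref{main}, we assume that $\kk$ is a Noetherian domain. The general case will follow by base change.

The letter $\gamma$ always denotes an element of $\N J$. Let $Z_\gamma$ be the tensor product over $j\in J$ of the rings of symmetric polynomials in $\gamma_j$ variables. We substitute for these variables the elements $\xi_r$ on the strands labelled $j$. This makes $Z_\gamma$ an even central subalgebra of $R(\gamma+ni)$ for every $n$, fixed by both symmetries.

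A \emph{lattice} is an $R(\gamma+ni)$-module which is finitely generated and projective over $Z_\gamma$. A \emph{finite module} is a finite dimensional module over $\kappa\otimes_\kk R(\beta)$, where $\kappa$ is a field over $\kk$. The \emph{fibres} of a lattice $X$ are the finite modules $X_\kappa=\kappa\otimes_{Z_\gamma}X$, where $\kappa$ is a field over $Z_\gamma$. The characters of a finite module and of a lattice are respectively
\[
 \ch X=\sum_\nu\dim_\kappa e(\nu)X\,[\nu],\qquad
 \ch X=\frac1{\prod_j\gamma_j!}\sum_\nu\rk_{Z_\gamma}e(\nu)X\,[\nu].
\]
They lie in the $\Q$-span of all words, which we equip with the commutative shuffle product. Since $Z_\gamma\otimes Z_{\gamma'}$ is free over $Z_{\gamma+\gamma'}$ of rank $\prod_j\binom{\gamma_j+\gamma'_j}{\gamma_j}$, a product of lattices is a lattice, and $\ch(X\circ Y)=\ch X\cdot\ch Y$.

\section{Comparison of left and right induction}

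For an $R(\beta)$-module $X$, define the $R(\beta-i)$-module
\[
 EX=\Pi^{|i||\beta|}e_iX.
\]
The functor $E$ preserves $\iC$. Since $E^nX$ is a parity shift of an $R(\beta-ni)\otimes\NH_n$-module, $\NH_n$ acts on $E^n$. Let $\sx\in\End(E)$ and $\st\in\End(E^2)$ be the dot and the crossing. We begin with a case of the Mackey filtration, recording its signs.

\begin{lemma}\label{mackey}
Let $X$ and $Y$ be $R$-modules, with $X$ of weight $\beta$. There is a natural exact sequence, split over $\kk$,
\[
 0\to X\circ EY\xrightarrow{\ \iota_{X,Y}\ }E(X\circ Y)\xrightarrow{\ \theta_{X,Y}\ }EX\circ Y\to0,
\]
in which $\iota$ has parity $|i||\beta|$ and $\theta$ is even. Both maps supercommute with $\sx$. Their iterates $X\circ E^2Y\to E^2(X\circ Y)$ and $E^2(X\circ Y)\to E^2X\circ Y$ commute with $\st$. Moreover
\begin{align}
 \iota_{X\circ Y,W}&=\iota_{X,Y\circ W}\,(1\circ\iota_{Y,W}),\label{ii}\\
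 \theta_{X\circ Y,W}\,\iota_{X,Y\circ W}&=(\iota_{X,Y}\circ1)(1\circ\theta_{Y,W}),\label{it}\\
 \theta_{X,Y\circ W}&=(\theta_{X,Y}\circ1)\,\theta_{X\circ Y,W}.\label{tt}
\end{align}
\end{lemma}

\begin{proof}
First consider the unshifted functor $E_0X=e_iX$. In $E_0^n(X\circ Y)$, take the shuffles for which at least one of the last $n$ strands comes from $Y$. They span an $R\otimes\NH_n$-submodule, since the corresponding double cosets form a lower set in the Bruhat order.

Let $\zeta$ be the product of crossings which carries the last $n$ strands of $X$, one at a time, across all strands of $Y$. Moving a generator of $R(\beta-ni)\otimes\NH_n\otimes R$ through $\zeta$ produces the Koszul sign, together with terms having fewer crossings than $\zeta$. These terms lie in the submodule above. Note that the absence of a sign in \eqref{cubic} agrees with the Koszul rule, because $|j||k|\cdot|l|(|j|+|k|)$ is even. By Theorem \ref{pbw}, the map $u\otimes v\mapsto\zeta(u\otimes v)$ therefore identifies $E_0^nX\circ Y$ with the quotient, by an isomorphism of $R\otimes\NH_n$-modules of parity $|\zeta|$.

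For $n=1$ we obtain an exact sequence with maps
\[
 \iota_0(u\otimes v)=u\otimes v,\qquad\theta_0(\zeta(u\otimes v))=u\otimes v.
\]
The cases $n=1,2$ give the compatibility with the dot and the crossing. For these maps \eqref{ii} is clear. Both sides of \eqref{it} kill $X\circ Y\circ E_0W$ and send $u\otimes\zeta(v\otimes w)$ to $(-1)^{|u||\zeta|}u\otimes v\otimes w$. Both sides of \eqref{tt} kill $X\circ E_0(Y\circ W)$ and send $\zeta(u\otimes v\otimes w)$ to $u\otimes v\otimes w$.

Now let $\pi\colon E_0\to E$ be the canonical isomorphism. It has parity $|i||\beta|$ in weight $\beta$, and its iterates supercommute with the nilHecke actions. Put $\iota=\pi\iota_0(1\circ\pi^{-1})$ and $\theta=(\pi\circ1)\theta_0\pi^{-1}$. These have the stated parities. The intermediate factors of $\pi$ cancel in \eqref{ii}--\eqref{tt}, so all the assertions carry over.
\end{proof}

The next two results are versions of results of Kang and Kashiwara \cite{kk} on cyclotomic quotients. See \cite{kko} for cyclotomic superalgebras, and \cite{vera,murata} for the quotient $A(\beta)$ of a graded KLR algebra. We give proofs which are valid over every commutative ring.

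\begin{lemma}\label{finite}
$A(\gamma+ni)$ is a finitely generated $Z_\gamma$-module.
\end{lemma}

\begin{proof}
By Theorem \ref{pbw}, it is enough to show that each $\xi_re(\nu)$ is integral over $Z_\gamma$. This is clear if $\nu_r\in J$, and also if $r=1$. Suppose that $\nu_r=i$ and, by induction, that $h(\xi_{r-1})=0$ for a monic polynomial $h$ over $Z_\gamma$ of positive degree. Write $\tau=\tau_{r-1}$.

If $\nu_{r-1}=j\in J$, then
\[
 0=\tau h(\xi_{r-1})\tau e(\nu)=h(\xi_r)Q_{ij}(x_r,x_{r-1})e(\nu).
\]
If $\nu_{r-1}=i$, put $D=(h(\xi_r)-h(\xi_{r-1}))/(\xi_r-\xi_{r-1})$. Then \eqref{slide} gives
\[
 h(\xi_r)\tau e(\nu)=(x_r-x_{r-1})^{|i|}De(\nu)=\tau h(\xi_r)e(\nu).
\]
Since $\tau^2e(\nu)=0$, this element squares to zero, so $(\xi_r+\xi_{r-1})^{|i|}D^2e(\nu)=0$. In both cases $\xi_re(\nu)$ is integral over $Z_\gamma[\xi_{r-1}]$, and hence over $Z_\gamma$.
\end{proof}

For $M\in\iC(\beta)$, let
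\[
 FM=A(\beta+i)e_i\otimes_{A(\beta)}M.
\]
This is the largest quotient of $M\circ R(i)$ which lies in $\iC$. Let $F'$ be the mirror functor on $\C_i$. We have $P_{\nu i}=FP_\nu$, and $P_{\nu j}=P_\nu\circ R(j)$ for $j\in J$.

\begin{theorem}\label{ses}
For $M\in\iC$ there is a natural exact sequence
\[
 0\to R(i)\circ M\xrightarrow{\ r_M\ }M\circ R(i)\to FM\to0,
\]
where $r_M(1\otimes v)=\pm\tau_1\cdots\tau_m(v\otimes1)$ and $m$ is the height of the weight of $M$.
\end{theorem}

\begin{proof}
Since $\ie M=0$, the mirror of Lemma \ref{mackey} identifies $\ie(M\circ R(i))$ with $R(i)\otimes M$. Adjunction gives $r_M$, and its cokernel is $FM$. We also have $\ie(R(i)\circ M)=R(i)\otimes M$, on which $r_M$ is injective. Thus $\ker r_M\in\iC$.

Let $p$ be the central element obtained by summing $\xi_r$ over the strands labelled $i$. By Lemma \ref{finite}, there is a monic polynomial $h$ over $Z_\gamma$ such that $h(p)$ kills $\ker r_M$. On each summand $\tau_w(R(i)\otimes M)$ of $R(i)\circ M$, the element $h(p)$ acts as $h(\xi_1\otimes1+1\otimes p)$. This operator is monic in $\xi_1$, and $R(i)=\kk[x_1]$, so it is injective. Hence $\ker r_M=0$.
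\end{proof}

\begin{corollary}\label{exact}
The functor $F$ is exact and preserves lattices. Each $A(\beta)$ is a lattice, and $E$ preserves the finitely generated projective objects of $\iC$. For lattices $X,Y\in\iC$ there is an exact sequence
\begin{equation}\label{leibniz}
 0\to FX\circ Y\to F(X\circ Y)\to X\circ FY\to0.
\end{equation}
\end{corollary}

\begin{proof}
Exactness of $F$ follows from the snake lemma. Thus $A(\beta+i)e_i$ is a flat right $A(\beta)$-module. By Lemma \ref{finite} it is finitely presented, so it is projective. This shows that $F$ preserves lattices, and hence that each $P_\nu$ is a lattice. Applying the anti-involution gives the claim about $E$.

For \eqref{leibniz}, compose the injections
\[
 R(i)\circ X\circ Y\xrightarrow{r_X\circ1}X\circ R(i)\circ Y\xrightarrow{1\circ r_Y}X\circ Y\circ R(i).
\]
The cokernel of the composite is an extension of $X\circ FY$ by $FX\circ Y$, so it lies in $\iC$. The image is generated by vectors fixed by $\ie$. Therefore the cokernel is $F(X\circ Y)$.
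\end{proof}

Let $\se$ be the operator on words which deletes a final $i$ and kills all other words. Then $\ch EX=\se\ch X$. Define
\[
 \sff[\nu_1\cdots\nu_m]=\sum_{r=0}^m\la(\nu_1+\dots+\nu_r)\,[\nu_1\cdots\nu_r\,i\,\nu_{r+1}\cdots\nu_m],
\]
and let $\sff'$ be its mirror. All three operators are derivations of the shuffle product. On words of weight $\beta$ we have $\se\sff-\sff\se=\la(\beta)$. If $u$ has weight $\gamma+ni$ then $\se^{n+1}u=0$, and it follows that
\begin{equation}\label{sl2}
 \se^{n+1}\sff u=(n+1)(\la(\gamma)-n)\,\se^nu.
\end{equation}

\begin{lemma}\label{character}
If $X\in\iC$ is a finite module or a lattice, then $\ch FX=\sff\ch X$.
\end{lemma}

\begin{proof}
As $F$ commutes with base change, we may assume that $X$ is finite and that $\kk=\kappa$ is a field. Over $\kappa[s]$, replace each $Q_{ij}(u,v)$ by $s^{2a_j}Q_{ij}(s^{-2}u,v)$, and keep $Q_{jk}$ for $j,k\in J$. The resulting algebras are $\Z$-graded as follows. The variable $s$ has degree $1$, a dot labelled $i$ has degree $2$, and a crossing with labels $i$ and $k\in I$ has degree $\la(k)$. All other generators have degree zero.

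Make $X[s^{\pm1}]$ a graded module by letting each generator $g$ of degree $d$ act as $s^dg$. Let $\tilde X$ be the submodule generated by $X$. Since $Z_\gamma$ acts on $X$ through a finite dimensional quotient, Lemma \ref{finite} shows that $\tilde X$ and $F\tilde X$ are finitely generated over $\kappa[s]$. The first is torsion free. So is the second, because $F$ is exact. Hence the characters of their specialisations do not depend on $s$. The specialisation of $\tilde X$ at $s=1$ is $X$, so we may pass to $s=0$ and assume that $X$ is graded.

The map $r_X$ then has degree $\la(\beta)$, where $\beta$ is the weight of $X$. We compute the graded character of $FX$ from Theorem \ref{ses}. Consider the insertion of $i$ after $\nu_r$, and put $c=\la(\nu_1+\dots+\nu_r)$. It contributes
\[
 \frac{q^{\la(\beta)-c}-q^{\la(\beta)+c}}{1-q^2}\,\dim_qe(\nu)X.
\]
At $q=1$ this is $c\dim e(\nu)X$, as required.
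\end{proof}

In weight $\gamma+ni$, let $\be$ be the sum of the $e(\nu)$ over the words ending in $i^n$. The proof of the next lemma is modelled on the standard filtrations of Webster's tensor product algebras \cite{webster}.

\begin{lemma}\label{socle}
If $X$ is a nonzero left ideal of a fibre $A(\gamma+ni)_\kappa$, then $\be X\neq0$.
\end{lemma}

\begin{proof}
For $j\in J$, the sequence \eqref{leibniz} embeds $P_{\mu ij}$ in $P_{\mu ji}$, and the cokernel is a lattice. The functors $F$ and $-\circ R(k)$, for $k\in J$, preserve such embeddings. Moving each $i$ to the right in this way, we embed every $P_\nu$ in $A\be$ by a map which splits over $Z_\gamma$. Therefore $A_\kappa\be$ is a faithful left $A_\kappa$-module. By the anti-involution, $\be A_\kappa$ is a faithful right module, so $\be X=\be A_\kappa X\ne0$.
\end{proof}

\section{Extremal weights}

We call a weight \emph{extremal} if it has the form $s_i\gamma=\gamma+Ni$, where $N=\la(\gamma)$.

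\begin{lemma}\label{extremal}
Let $\gamma\in\N J$ and $N=\la(\gamma)$.
\begin{enumerate}
\item If $n>N$ then $A(\gamma+ni)=0$.
\item If $n\le N$, the map $A(\gamma+ni)\to A(\gamma+Ni)$ given by $z\mapsto z\otimes1$ is injective on every fibre.
\item In $A=A(\gamma+Ni)$, the idempotent $\epsilon=1\otimes\epsilon_N$ satisfies $A\epsilon A=A$. The map $z\mapsto z\otimes\epsilon_N$ is an isomorphism $R(\gamma)\to\epsilon A\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A(\gamma+ni)\be=F^nR(\gamma)$. By Lemma \ref{character} and \eqref{sl2},
\begin{equation}\label{rank}
 \rk\be A(\gamma+ni)\be=n!\,N(N-1)\cdots(N-n+1)\rk R(\gamma).
\end{equation}
For $n>N$ this forces $\be=0$, and (1) follows from Lemma \ref{socle}.

Let $X$ be the kernel of the map in (2) on some fibre. The map $F^{N-n}X\to F^{N-n}A(\gamma+ni)_\kappa$ is zero. It is also injective, so $F^{N-n}X=0$. By \eqref{sl2} we get $\be X=0$, and so $X=0$ by Lemma \ref{socle}.

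By \eqref{rank} and Theorem \ref{nilhecke}, the two sides of the map in (3) are projective $Z_\gamma$-modules of the same rank. Since $\epsilon_N$ generates the unit ideal of $\NH_N$, the case $n=0$ of (2) shows that this map is injective on every fibre. Hence it is an isomorphism.

Finally, let $u$ be the character of a nonzero finite $A$-module $X$. By (1), $\sff u=0$. The commutation relation then gives $\sff\se^ru=r(N-r+1)\se^{r-1}u$, so $\se^Nu\neq0$. Thus $\be X\ne0$, and therefore $\epsilon X\ne0$. It follows that every fibre of the finitely generated $Z_\gamma$-module $A/A\epsilon A$ vanishes, so $A\epsilon A=A$.
\end{proof}

For $X\in\iC(\gamma+Ni)$ of extremal weight, define the $R(\gamma)$-module
\[
 \V X=\be X\Big/\sum_r\tau_r\be X,
\]
where the sum is over the crossings among the last $N$ strands.

\begin{theorem}\label{V}
The functor $\V$ is a monoidal equivalence from $\bigoplus_\gamma\iC(s_i\gamma)$ to $\bigoplus_\gamma R(\gamma)\text{-}\mathrm{mod}$, with even structure maps.
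\end{theorem}

\begin{proof}
Theorem \ref{nilhecke} gives $\V X\cong\epsilon X$, so $\V$ is an equivalence by Lemma \ref{extremal}(3).

Let $X$ and $Y$ have extremal weights $\gamma+Ni$ and $\gamma'+N'i$. By a \emph{move} we mean the product of crossings which takes one strand with label in $J$ leftwards across a block of $N$, or $N'$, strands labelled $i$. Every move is even, because $N|i|$ and $N'|i|$ are even. On $\be X\otimes\be Y$, let $\omega$ be the product of the moves which take the $J$-strands of $Y$, one after another, across the $i$-strands of $X$.

Up to a sign depending only on the weights, $\omega$ is a block crossing of the kind used in Lemma \ref{mackey}. It intertwines the actions of $R(\gamma)$, $\NH_N$, $R(\gamma')$ and $\NH_{N'}$. There are no error terms, since it never crosses two equal labels. By Theorem \ref{pbw}, the map $u\otimes v\mapsto\omega(u\otimes v)$ identifies $\be(X\circ Y)$ with the module induced from $\be X\otimes\be Y$ to $R(\gamma+\gamma')\otimes\NH_{N+N'}$.

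Induction from $\NH_N\otimes\NH_{N'}$ to $\NH_{N+N'}$ agrees with induction between their subalgebras generated by crossings. Dividing by the images of the crossings therefore gives a natural even isomorphism
\[
 \V X\circ\V Y\to\V(X\circ Y),\qquad u\otimes v\mapsto\omega(u\otimes v).
\]
For three factors, the two composites are products of the same moves. They differ only in the order of moves on disjoint strands, and these commute because they are even. This proves associativity, and the unit constraints are clear.
\end{proof}

For $j\in J$, let $B_j=A(j+a_ji)\epsilon$. This is a lattice with $\V B_j\cong R(j)$ and
\begin{equation}\label{chB}
 \ch B_j=(1+|j|)\,a_j!\,[ji^{a_j}],\qquad\text{while}\qquad\ch R(j)=(1+|j|)[j].
\end{equation}
For a word $\mu$ in $J$, put $B_\mu=B_{\mu_1}\circ\dots\circ B_{\mu_m}$. Theorem \ref{V} identifies $\V B_\mu$ with $Re(\mu)$. So for homogeneous $z\in e(\mu)R(\gamma)e(\nu)$ there is a unique map $b(z)\colon B_\mu\to B_\nu$ such that $\V b(z)$ is $y\mapsto(-1)^{|y||z|}yz$. The assignment $b$ is $Z_\gamma$-linear and satisfies
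\begin{equation}\label{b}
 b(zz')=(-1)^{|z||z'|}b(z')b(z),\qquad b(z\otimes z')=b(z)\circ b(z').
\end{equation}

Write $Q_{ij}(u,v)=h_j(u^{1+|i|},v^{1+|j|})$. The sign in the next lemma is what makes the construction possible at an odd vertex.

\begin{lemma}\label{lastdot}
Suppose $a=a_j>0$. Then $h_j((-1)^{|i|}\xi_{a+1},\xi_1)=0$ in $A(j+ai)$.
\end{lemma}

\begin{proof}
As $A(j+ai)$ is a lattice, it is enough to check this in the fibre at an algebraic closure $\kappa$ of the fraction field of $Z_j=\kk[\xi_1]$. Let $h(t)=h_j(t,\xi_1)\in\kappa[t]$. Only the word $ji^a$ survives in $A(j+ai)$. Hence $\tau_1=0$, and the relations involving $\tau_1$ reduce to $Q_{ij}(x_2,x_1)=0$. After renumbering the $i$-strands from $1$ to $a$, we obtain
\[
 A(j+ai)_\kappa\cong R(j)_\kappa\otimes_\kappa H,\qquad H=(\kappa\otimes\NH_a)/\langle h(\xi_1)\rangle.
\]
By \eqref{rank}, $\dim H=(a!)^2$. So $H$ is a matrix algebra over $\kappa$, by Theorem \ref{nilhecke}. It now suffices to find one nonzero $H$-module killed by $h((-1)^{|i|}\xi_a)$.

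Let $c\in\kappa$. If $i$ is even, let $L_c$ be the one-dimensional $\NH_1$-module with $x_1=c$. If $i$ is odd, let $L_c$ be the $\NH_2$-module of dimension $1|1$ given by
\[
 x_1=\begin{pmatrix}0&1\\c&0\end{pmatrix},\qquad
 x_2=\begin{pmatrix}0&1\\-c&0\end{pmatrix},\qquad
 \tau_1=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
In both cases $\xi$ acts by $c$ on the first strand and by $(-1)^{|i|}c$ on the last. Let $L$ be the induction product of the $L_c$ over the roots $c$ of $h$, counted with multiplicity. By the mirror of Lemma \ref{mackey}, $L$ has a filtration indexed by these roots, and $\xi_1$ acts on each subquotient by the corresponding $c$. So $L$ is an $H$-module. In the same way, Lemma \ref{mackey} itself shows that $h((-1)^{|i|}\xi_a)$ kills $L$.
\end{proof}

\section{The reflection functor}

Define exact endofunctors of $\iC$ by
\[
 \Phi_i=E,\qquad\Phi_j=B_j\circ-\quad(j\in J),
\]
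and put $\Phi_\nu=\Phi_{\nu_1}\cdots\Phi_{\nu_m}$. To each generator $z\in e(\mu)Re(\nu)$ we attach a natural transformation $\Phi(z)\colon\Phi_\mu\to\Phi_\nu$ of parity $|z|$. Additional strands on either side act by identity transformations. We extend to products by the rule
\begin{equation}\label{anti}
 \Phi(zz')=(-1)^{|z||z'|}\Phi(z')\Phi(z).
\end{equation}

If all labels of $z$ lie in $J$, let $\Phi(z)=b(z)\circ1$. For $j\in J$, write $\eta_j=\tau_1e(ij)$ and $\eta_j'=\tau_1e(ji)$. Set
\[
 \Phi(x_1e(i))=\sx,\qquad\Phi(\tau_1e(ii))=(-1)^{|i|}\st,\qquad\Phi(\eta_j)=\iota_{B_j,-}.
\]
The last of these has parity $|i|(|j|+a_j|i|)=|i||j|$.

It remains to define $\Phi(\eta'_j)$. By \eqref{anti}, $\Phi(\xi_1e(i))$ is $(-1)^{|i|}$ times the action of $\xi$ on the strand removed by $E$. Also $b(\xi_1e(j))$ is multiplication by $\xi_1$ on $B_j$. So by Lemma \ref{lastdot}, the endomorphism $\Phi(Q_{ij}(x_1,x_2)e(ij))$ of $E(B_j\circ X)$ induces zero on the quotient $EB_j\circ X$. (If $a_j=0$, this quotient is itself zero.) By Lemma \ref{mackey} there is a unique $\Phi(\eta_j')$ with
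\begin{equation}\label{eta}
 (-1)^{|i||j|}\Phi(\eta_j)\Phi(\eta'_j)=\Phi(Q_{ij}(x_1,x_2)e(ij)).
\end{equation}

\begin{theorem}\label{action}
The assignment $\Phi$ respects all the relations of $R$.
\end{theorem}

\begin{proof}
Let $\tilde R$ be the algebra defined like $R$, except that an instance of \eqref{slide}--\eqref{cubic} is imposed only in the following cases: all its labels lie in $J$; all its labels equal $i$; or its first label is $i$ and its last label lies in $J$.

We first check that $\Phi$ is defined on $\tilde R$. Distant generators supercommute by naturality. The relations with all labels in $J$ follow from \eqref{b}. Those with all labels equal to $i$ follow from the nilHecke relations, since the sign in front of $\st$ cancels the sign in \eqref{anti}. For the labels $(i,j)$, relation \eqref{quad} is \eqref{eta}, and \eqref{slide} holds because $\iota$ is natural and supercommutes with $\sx$.

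In \eqref{cubic}, the rule \eqref{anti} attaches the same sign to both terms. For the labels $(i,i,j)$, the relation says that the iterate of $\iota$ commutes with $\st$. For $(i,j,k)$ with $j,k\in J$, it says by \eqref{ii} that $\iota$ commutes with $b(\tau_1e(jk))$. This is naturality of $\iota$, the product of the two parities being even.

Now fix a weight $\gamma+ni$. For a word $\nu$, let $\bar\nu$ be its subword of letters in $J$. Let $\sigma_\nu\in e(\nu)\tilde Re(i^n\bar\nu)$ be a product of crossings $\eta_j$ which moves the $i$-strands rightwards into their positions in $\nu$. Two such products differ by interchanges of distant crossings, so $\sigma_\nu$ is unique up to sign. The map $\Phi(\sigma_\nu)$ is injective, because $\iota$ is injective and the functors $\Phi_k$ are exact.

We claim that for each $z\in e(\mu)\tilde Re(\nu)$ there is $\rho\in\NH_n\otimes e(\bar\mu)R(\gamma)e(\bar\nu)$ with
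\begin{equation}\label{straighten}
 z\sigma_\nu=\sigma_\mu\rho\quad\text{in }\tilde R.
\end{equation}
It is enough to consider generators. A dot slides through $\sigma_\nu$. If $z$ is a crossing $\eta_j$, then $z\sigma_\nu=\pm\sigma_\mu$. If $z$ is a crossing $\eta'_j$, then $\sigma_\nu=\pm\eta_j\sigma_\mu$, so \eqref{quad} reduces us to the case of dots. Finally, suppose that $z$ crosses two $i$-strands or two $J$-strands. Any strand of $\sigma_\nu$ which crosses one of these two crosses both, and we may arrange that it does so consecutively. Then $z$ slides through $\sigma_\nu$ by the instances of \eqref{cubic} that we have imposed. This proves the claim.

Suppose that $z$ is homogeneous and maps to zero in $R$. Then $\sigma_\mu\rho=0$ in $R$, so $\rho=0$ by Theorem \ref{pbw}. By \eqref{straighten} we have $\Phi(\sigma_\nu)\Phi(z)=0$, and hence $\Phi(z)=0$.
\end{proof}

Let $K_\nu=\Phi_\nu(\one)$, and let $K(\beta)$ be the direct sum of the $K_\nu$ over the words of weight $\beta$. By Theorem \ref{action}, the formula $v\cdot z=(-1)^{|v||z|}\Phi(z)v$ defines a right action of $R(\beta)$. It commutes, without signs, with the left action. Since $E\one=0$, we have $K_\nu=0$ whenever $\nu$ ends in $i$. Thus $K(\beta)$ is an $(A(s_i\beta),A'(\beta))$-bimodule. The two actions of $Z_\gamma$ agree on $E^nB_{\bar\nu}$, and so they agree on $K_\nu$, which embeds in it by $\Phi(\sigma_\nu)$.

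The \emph{reflection functor} is
\[
 \T_i\colon\C_i(\beta)\to\iC(s_i\beta),\qquad\T_i(M)=K(\beta)\otimes_{A'(\beta)}M.
\]
By construction $\T_i(P'_\nu)=K_\nu$, and
\begin{equation}\label{generators}
 \T_i(R(j))\cong B_j,\qquad\T_iF'\cong E\T_i.
\end{equation}
In particular $\T_i(F'^rR(j))\cong E^rB_j$. Up to normalisation, this is the categorical form of Lusztig's formula for $T_i$ on the generators of his subalgebra \cite[37.2.5]{lusztig}. Let $\T_i^*=\Hom(K,-)$ be the right adjoint of $\T_i$.

\begin{lemma}\label{ranks}
Each $K_\nu$ is a finitely generated projective object of $\iC$. For all words $\mu$ and $\nu$, the lattices $\T_i^*(K_\mu\circ K_\nu)$ and $P'_\mu\circ P'_\nu$ have the same character.
\end{lemma}

\begin{proof}
We compute the right adjoints $G_k$ of the functors $\Phi_k$ on $\iC$. For $j\in J$ we have $G_jX=(\epsilon\otimes1)X$, where $\epsilon$ acts on an initial block of strands labelled $ji^{a_j}$. This module lies in $\iC$, because $A(j+(a_j+1)i)=0$. As $G_j$ is exact, $\Phi_j$ preserves finitely generated projectives. So does $\Phi_i$, by Corollary \ref{exact}. This proves the first statement, which implies that $\T_i^*$ preserves lattices.

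Let $D_j$ be $1/a_j!$ times the operator which deletes a prefix $ji^{a_j}$ and kills words with no such prefix. Let $D_i=\sff$. We claim that $\ch G_kX=D_k\ch X$ for every finite module $X\in\iC$. This is clear for $k\in J$. For $k=i$, let $*$ denote the linear dual, twisted by the anti-involution. Up to a parity shift,
\[
 G_iX=\Hom_{A(\beta)}(e_iA(\beta+i),X)\cong(F(X^*))^*.
\]
Duality preserves characters, so the claim follows from Lemma \ref{character}.

Define a linear operator on the shuffle algebra by
\[
 \chi(u)=\sum_\nu\bigl(\text{coefficient of the empty word in }D_{\nu_m}\cdots D_{\nu_1}u\bigr)[\nu].
\]
By adjunction, $\ch\T_i^*X=\chi(\ch X)$ for finite modules $X$. Passing to a fibre gives the same formula for lattices.

Let $U$ be the subalgebra generated by the elements $u_{j,r}=r!\,[ji^r]$, for $j\in J$ and $0\le r\le a_j$. Let $u'_{j,r}=r!\,[i^rj]$. We have
\[
 \se u_{j,r}=ru_{j,r-1},\qquad\sff u_{j,r}=(a_j-r)u_{j,r+1},\qquad D_ku_{j,r}=\delta_{jk}\delta_{r,a_j}\quad(k\in J).
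\]
Consider a shuffle of two words, neither of which begins with $i$. A prefix $ji^{a_j}$ of this shuffle must come entirely from one of the two words. Hence every $D_k$ restricts to a derivation of $U$. By the Leibniz rule, $\chi$ is then multiplicative on $U$.

The displayed formulas give $\chi(u_{j,r})=u'_{j,a_j-r}$. Consequently $\chi\se=\sff'\chi$ on the generators of $U$. Since $\se$ and $\sff'$ are derivations, this identity holds on all of $U$. By \eqref{chB} we also have $\chi(\ch B_j)=\ch R(j)$. Now
\[
 K_{i\nu}=EK_\nu,\quad K_{j\nu}=B_j\circ K_\nu,\qquad P'_{i\nu}=F'P'_\nu,\quad P'_{j\nu}=R(j)\circ P'_\nu.
\]
By induction and the mirror of Lemma \ref{character}, $\ch K_\nu\in U$ and $\chi(\ch K_\nu)=\ch P'_\nu$. The second statement follows from the multiplicativity of $\chi$.
\end{proof}

\begin{theorem}\label{equivalence}
The functor $\T_i\colon\C_i(\beta)\to\iC(s_i\beta)$ is an equivalence.
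\end{theorem}

\begin{proof}
Write $\beta=\gamma+ni$ and $N=\la(\gamma)$. If $n>N$, both categories are zero, so assume $n\le N$. The right action gives a homomorphism
\[
 \phi\colon A'(\beta)\to\End_{A(s_i\beta)}(K(\beta))^{\mathrm{op}}
\]
to the ordinary endomorphism ring. By Lemma \ref{ranks}, with $\mu$ empty, the two sides are projective $Z_\gamma$-modules of the same rank. Since $K(\beta)$ is projective, its endomorphism ring commutes with base change. So $\phi$ is an isomorphism provided that each fibre $A'(\beta)_\kappa$ acts faithfully on $K(\beta)_\kappa$.

Suppose first that $n=N$ and that the annihilator is nonzero. By the mirror of Lemma \ref{extremal}(3) and Theorem \ref{nilhecke}, it contains $1\otimes z$ for some nonzero homogeneous $z\in R(\gamma)_\kappa$. Then $E^N(b(z))$ vanishes on $\bigoplus_\mu(E^NB_\mu)_\kappa$. Passing to the quotient by the crossings shows that $\V b(z)$ vanishes on $R(\gamma)_\kappa$. Up to sign this map is right multiplication by $z$, which is a contradiction.

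For general $n$, suppose that $z$ kills $K(\beta)_\kappa$. The element $1\otimes z\in A'(\gamma+Ni)_\kappa$ acts through $E^{N-n}(\Phi(z))=0$, so it is zero by the previous case. The mirror of Lemma \ref{extremal}(2) gives $z=0$. Thus $\phi$ is an isomorphism.

It remains to show that $K(\beta)$ is a generator. Fix a fibre and forget the $\Z/2$-gradings. Let $c_n$ be the number of simple modules of $A(\gamma+ni)_\kappa\cong A'(\gamma+ni)_\kappa$. Since $\phi$ is an isomorphism, the projective $A(\gamma+(N-n)i)_\kappa$-module $K(\beta)_\kappa$ has exactly $c_n$ isomorphism classes of indecomposable summands. Hence $c_n\le c_{N-n}$. Replacing $n$ by $N-n$ gives equality, so $K(\beta)_\kappa$ is a generator. By Nakayama's lemma, the trace ideal of $K(\beta)$ is all of $A(s_i\beta)$. The theorem now follows from Morita theory.
\end{proof}

\section{Monoidality}

For $X,Y\in\iC$ we define natural even surjections
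\[
 \theta^\nu_{X,Y}\colon\Phi_\nu(X\circ Y)\to\Phi_\nu(X)\circ Y.
\]
Let $\theta^i=\theta$, and for $j\in J$ let $\theta^j$ be the associativity isomorphism. For longer words put $\theta^{\mu\nu}_{X,Y}=\theta^\mu_{\Phi_\nu X,Y}\,\Phi_\mu(\theta^\nu_{X,Y})$.

\begin{lemma}\label{theta}
Each $\theta^\nu$ satisfies \eqref{tt}. For $z\in e(\mu)Re(\nu)$,
\[
 \theta^\nu\,\Phi(z)=(\Phi(z)\circ1)\,\theta^\mu.
\]
\end{lemma}

\begin{proof}
The first statement follows from \eqref{tt} and naturality, by induction on the length of $\nu$. By naturality, it is enough to check the second for generators with no additional strands. It is clear if all labels lie in $J$. It is part of Lemma \ref{mackey} if all labels equal $i$. For $\eta_j$ it is \eqref{it}.

For $\eta_j'$, compose both sides with $\Phi(\eta_j)\circ1$. This map is injective, because $\iota$ splits over $\kk$. By \eqref{it} and \eqref{eta}, the resulting identity is the one for $Q_{ij}(x_1,x_2)e(ij)$, which we have already proved.
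\end{proof}

We now remove the assumption on $\kk$. Call the parameters \emph{homogeneous} if $\Z I$ has a symmetric $\Z$-valued bilinear form such that $Q_{jk}(u,v)$ is homogeneous of degree $-2j\cdot k$ when $\deg u=j\cdot j$ and $\deg v=k\cdot k$. In this case $R$ has its usual $\Z$-grading, with dots in degree $j\cdot j$ and crossings in degree $-j\cdot k$.

\begin{theorem}\label{main}
Let $R$ be a quiver Hecke superalgebra over a commutative ring $\kk$. Let $i$ be an even or odd vertex satisfying \eqref{monic}. Then there is a $\kk$-linear monoidal equivalence
\[
 \T_i\colon(\C_i,\circ)\to(\iC,\circ)
\]
with even structure maps, which sends weight $\beta$ to weight $s_i\beta$ and satisfies \eqref{generators}. If the parameters are homogeneous, it lifts to a monoidal equivalence between the categories of $\Z$-graded modules.
\end{theorem}

\begin{proof}
Suppose first that $\kk$ is a Noetherian domain. We have surjections
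\begin{equation}\label{structure}
 \theta^\mu_{\one,K_\nu}\colon K_{\mu\nu}=\Phi_\mu(\one\circ K_\nu)\to K_\mu\circ K_\nu.
\end{equation}
By Lemma \ref{theta} they intertwine $\Phi(z\otimes1)$ with $\Phi(z)\circ1$. By naturality they intertwine $\Phi(1\otimes z)$ with $1\circ\Phi(z)$. Their sum is therefore an even map of $(R,R(\beta)\otimes R(\beta'))$-bimodules
\begin{equation}\label{bimodule}
 K(\beta+\beta')e_{\beta\beta'}\to K(\beta)\circ K(\beta').
\end{equation}
Tensoring with $M\otimes M'$, for $M\in\C_i(\beta)$ and $M'\in\C_i(\beta')$, gives a natural surjection
\[
 \Theta_{M,M'}\colon\T_i(M\circ M')\to\T_i(M)\circ\T_i(M').
\]

We have $\T_i(\one)=\one$, and \eqref{structure} is the identity if either word is empty. For associativity, we compare the two maps $K_{\upsilon\mu\nu}\to K_\upsilon\circ K_\mu\circ K_\nu$. By Lemma \ref{theta} and naturality,
\begin{align*}
 (\theta^\upsilon_{\one,K_\mu}\circ1)\,\theta^{\upsilon\mu}_{\one,K_\nu}
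 &=(\theta^\upsilon_{\one,K_\mu}\circ1)\,\theta^\upsilon_{K_\mu,K_\nu}\,\Phi_\upsilon(\theta^\mu_{\one,K_\nu})\\
 &=\theta^\upsilon_{\one,K_\mu\circ K_\nu}\,\Phi_\upsilon(\theta^\mu_{\one,K_\nu})\\
 &=(1\circ\theta^\mu_{\one,K_\nu})\,\theta^\upsilon_{\one,K_{\mu\nu}}.
\end{align*}

Next we show that $\Theta$ is invertible. Take $M=P'_\mu$ and $M'=P'_\nu$, and apply $\T_i^*$. By Theorem \ref{equivalence} we obtain a surjection
\[
 P'_\mu\circ P'_\nu\to\T_i^*(K_\mu\circ K_\nu).
\]
These lattices have the same rank by Lemma \ref{ranks}, so this is an isomorphism. The source and target of $\Theta$ are right exact in each variable, and they commute with direct sums and parity shifts. Hence $\Theta$ is an isomorphism for all $M$ and $M'$.

Now let $\kk$ be arbitrary. Let $\kk_0$ be the polynomial ring over $\Z$ with one variable for each nonzero coefficient of the $Q_{jk}$, taken over unordered pairs $\{j,k\}$, and with the variables corresponding to the $t_j$ inverted. This is a Noetherian domain, and $R$, $A$ and $A'$ are obtained from the corresponding algebras over $\kk_0$ by base change. A Morita bimodule remains one after base change. The maps \eqref{bimodule} and the associativity identity also base change, as do the isomorphisms $\Theta_{P'_\mu,P'_\nu}$. So the bimodules $\kk\otimes_{\kk_0}K(\beta)$ define the required monoidal equivalence.

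Finally, suppose that the parameters are homogeneous. Then they are homogeneous over $\kk_0$ as well, and $a_j(i\cdot i)=-2\,i\cdot j$. The structure map in Theorem \ref{V} has degree $NN'(i\cdot i)/2$. So the degree of the isomorphism $Re(\mu)\to\V B_\mu$ depends only on the weight of $\mu$, and $b$ preserves degrees. Grade $EX$, for $X$ of weight $\beta$, so that $\pi\colon e_iX\to EX$ has degree $i\cdot\beta$. Then $\theta$ has degree zero, and $\iota_{B_j,X}$ has degree
\[
 i\cdot(j+a_ji)=-i\cdot j=\deg\eta_j.
\]
Together with \eqref{eta}, this shows that $\Phi$ preserves degrees. Thus each $K(\beta)$ is a graded bimodule, and \eqref{bimodule} has degree zero.
\end{proof}

For KLR algebras of symmetric type in characteristic zero, the following consequence is due to Kato \cite{kato2}. The $\Ext$ groups in it are taken over $R$, rather than over its quotients.

\begin{corollary}
For $M,M'\in\C_i(\beta)$ there is a natural isomorphism
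\[
 \Ext^\bullet_{R(\beta)}(M,M')\cong\Ext^\bullet_{R(s_i\beta)}(\T_iM,\T_iM').
\]
\end{corollary}

\begin{proof}
Let $X\in\iC$. Induction and restriction are exact and adjoint, so $\Ext^\bullet_R(R(i)\circ P_\nu,X)=0$. Using Theorem \ref{ses} when $k=i$, we get $\Ext^\bullet_R(P_{\nu k},X)\cong\Ext^\bullet_R(P_\nu,e_kX)$ for every $k\in I$, where $e_k$ is defined in the same way as $e_i$. By induction, $\Ext^{>0}_R(P_\nu,X)=0$. Thus projective resolutions in $\iC$ compute $\Ext^\bullet_R(-,X)$. The mirror statement holds in $\C_i$, and the result follows from Theorem \ref{main}.
\end{proof}

\end{document}
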